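# Complete retrieval of the state of a quantum shell from its Hawking radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyheralde, Campiglia, Gambini and Pullin found that the radiation of a collapsing null shell with quantum mass and position depends on the state of the shell. They asked whether the whole state can be recovered. We show that in their model it can. Working exactly in $\hbar$, we prove that the one-particle density matrix of the radiation in any frequency band of width $W$ determines the matrix elements $\langle M|\hat\sigma|M'\rangle$ of the state of the shell with $|M-M'|<\hbar W$, and depends on no others. The state may be pure or mixed, and need only have a rapidly decaying mass distribution. The radiation above any frequency threshold therefore determines the state completely. For a pure state without gaps in its mass distribution, an arbitrarily narrow band suffices. We also prove that the emission in this model dies out at late times.

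## I. Introduction

In Hawking's calculation [1] the collapsing body is classical, so one cannot ask how its quantum state affects the radiation. A null shell is the simplest system for which the question makes sense. Its mass and its position at past null infinity are conjugate Dirac observables [2], and quantizing them turns the Bogoliubov coefficients into operators. Eyheralde, Campiglia, Gambini and Pullin [3] studied this model in the geometric optics approximation. For Gaussian states, and in certain limits $\hbar\to0$, they found correlations in the radiation that depend on the state. They left open whether all the information can be recovered. Here we answer that question.

Eyheralde, Gambini and Pullin [4] later wrote the density matrix in the mass representation and showed that the limit $\hbar\to0$ misses important effects. Using approximate Bogoliubov coefficients, they found that the thermal emission is cut off at a finite time. An answer to the retrieval question must therefore keep $\hbar$ finite. A positive answer is also not automatic. In the two-dimensional version of the model, the flux at future null infinity depends on the shell through a single operator and misses the complementary information [5].

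In related work, Brustein and Medved [6] obtained off-diagonal corrections from a fluctuating horizon. Lochan, Padmanabhan and Chakraborty [7] reconstructed restricted classes of initial states of a test field from stimulated emission on a classical geometry. In our problem the field starts in its vacuum, and the unknown is the state of the geometry. We find exactly which part of that state a given band of frequencies records.

Section II recalls the model. In section III we write the density matrix as a convergent integral and find its late time behavior. In section IV we expand it at low frequency, to all orders, and isolate a sequence of moments of the state. Section V uses these moments to recover the state, and section VI discusses the results. Three appendices contain the longer estimates.

## II. Radiation of a quantum null shell

### A. The operators of the model

We set $G=c=1$. A shell of mass $M$ falls along $v=v_s$, and the last ray to escape is $v_0=v_s-4M$. An earlier ray reaches $I^+$ at

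$$u(v)=v-4M\ln\frac{v_0-v}{4M_0},\tag{1}$$

where $M_0>0$ is a fixed scale. Following [3], we impose $[\hat M,\hat v_0]=i\hbar$, order (1) symmetrically, and define

$$\hat\beta_{\omega\omega'}=-\frac1{2\pi}\sqrt{\frac{\omega'}{\omega}}\int dv\;\theta(\hat v_0-v)\,e^{-i\omega\hat u(v)-i\omega'v}\,\theta(\hat v_0-v).\tag{2}$$

If the shell has density operator $\hat\sigma$, the density matrix of the radiation is

$$\rho_{\omega_1\omega_2}=\int_0^\infty d\omega'\;{\rm Tr}\big[\hat\sigma\,\hat\beta_{\omega_1\omega'}\hat\beta^\dagger_{\omega_2\omega'}\big].\tag{3}$$

Oscillatory integrals are defined with an exponential damping factor, removed at the end. We use the dimensionless variables

$$q=\frac{v_0}{4M_0},\quad p=\frac{4M_0M}{\hbar},\quad k=4M_0\omega,\quad \eta=\frac{\hbar}{4M_0^2},\quad t=\eta k=\frac{\hbar\omega}{M_0}.$$

The number $\eta>0$ is arbitrary and stays fixed throughout. The wave functions in the two representations are related by $\Psi(q)=(2\pi)^{-1/2}\int dp\,\psi(p)e^{-ipq}$.

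Let $x=(v_0-v)/4M_0$. The diagonalization of $\hat u$ in section IV of [3] gives

$$\big(\theta e^{-i\omega\hat u}\theta\,\Psi\big)(x)=e^{-i\omega v}\,\theta(x)\sqrt{\phi_t'(x)}\;\Psi(\phi_t(x)),\qquad \phi_t(x)={\rm li}^{-1}({\rm li}\,x-t).\tag{4}$$

Here $\Psi$ is regarded as a function of $x$, and the logarithmic integral is inverted separately on $(0,1)$ and $(1,\infty)$. The map $\phi_t$, called $\bar x_\omega$ in [3], is the flow of $\dot x=-\ln x$. It sends $(0,\infty)$ onto $(a(t),\infty)$, where

$${\rm li}\,a(t)=-t,\qquad 0<a<1,\qquad a'(t)=-\ln a>0.\tag{5}$$

### B. The mass representation

The inverse $g_t$ of $\phi_t$ solves $\partial_tg=\log g$ with $g_0(z)=z$. Define

$$D_t(z)=g_t(z)-z,\qquad h_t(z)=\exp\Big(\frac12\int_0^t\frac{ds}{g_s(z)}\Big),\qquad F_\pm(z;k,p)=h_t(z)\,e^{\pm i[kz+pD_t(z)]}.$$

Then $h_t^2=g_t'=\log g_t/\log z$. Applying the adjoint of (4) to $e^{-ipq}$ and integrating over $v$ gives

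$$(\hat\beta^\dagger_{\omega\omega'}\psi)(p-k-k')=-\frac{2M_0}{\pi}\sqrt{\frac{k'}{k}}\;B(k,k',p)\,\psi(p),\tag{6}$$

$$B(k,k',p)=\lim_{\epsilon\to0}\int_{a(t)}^\infty dw\;F_-(w;k,p)\,e^{-ik'w-\epsilon w}.\tag{7}$$

Up to a prefactor, complex conjugation and a change of variables, $B$ is the effective Bogoliubov coefficient of [4].

### C. The states of the shell

We call a state *admissible* if, for some $c>0$,

$$\int dp\;\sigma(p,p)\,e^{2c|p|\ln(2+|p|)}<\infty.\tag{8}$$

This condition involves only the mass distribution. It holds for every pure or mixed state of bounded mass, and for finite superpositions of the Gaussians used in [3].

Write $\hat\sigma=\sum_jP_j|\psi_j\rangle\langle\psi_j|$ with $P_j>0$, and set

$$f_\Delta(p)=\sigma(p+\Delta,p)=\sum_jP_j\,\psi_j(p+\Delta)\,\psi_j^*(p).$$

The Cauchy–Schwarz inequality gives, uniformly in $\Delta$,

$$\int dp\;|f_\Delta(p)|\,e^{c|p|\ln(2+|p|)}\le C.\tag{9}$$

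Translations are continuous in $L^2$, so $f_\Delta$ is continuous in $\Delta$ as an element of $L^1$. By (9) this remains true with any exponential weight. Here and below, $C$ denotes a constant that may change from line to line.

## III. The density matrix without approximations

### A. Continuation to the complex plane

Take the principal logarithm in $\partial_tg=\log g$. In the upper half plane we have $\partial_t\,{\rm Im}\,g=\arg g\in(0,\pi)$. Also $\partial_t|g|\le\pi+|g|$ whenever $|g|\ge1$. The solution therefore exists for all $t\geq0$, and the lower half plane follows by conjugation. Thus $g_t$ and $h_t$ are holomorphic outside the cut $(-\infty,a(t)]$. For bounded real $t\geq 0$,

$$|{\rm Im}\,D_t(z)|\le\pi t,\qquad |{\rm Im}\,z|\le|g_t(z)|\le C(1+|z|).\tag{10}$$

We also need a formula valid for complex $t$. Let $y(s)$ solve $y'=\lambda+\mu\log y$ with $y(0)=1$. If $|\lambda|,|\mu|\le1/4$, then $|y'|<1/2$ as long as $|y-1|\le1/2$. Hence

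$$Y(\lambda,\mu)=y(1),\qquad Z(\lambda,\mu)=\exp\Big(\frac\mu2\int_0^1\frac{ds}{y}\Big)$$

are holomorphic near this closed bidisc, and $|Y-1|\le1/2$. Since $y\equiv1$ for $\lambda=0$, we can write $Y=1+\lambda X$ with $X$ holomorphic. At $\mu=0$ we have $X=Z=1$. Rescaling the flow gives, for ${\rm Re}\,z>0$,

$$g_t=zY,\qquad D_t=t\,X\log z,\qquad h_t=Z,\qquad\text{at }\ (\lambda,\mu)=\Big(\frac{t\log z}{z},\frac tz\Big),\tag{11}$$

whenever this point is in the bidisc.

By (11), $h_t$ is bounded for large $|z|$ in the right half plane. Near $z=a(t)$, equation (10) gives $|h_t|^2\le C(1+|\ln|{\rm Im}\,z||)$, so small arcs around $a(t)$ contribute nothing to (7). With the damping factor in place, the integrand decays exponentially throughout the quadrant ${\rm Re}\,w\ge a$, ${\rm Im}\,w\le0$. We may therefore deform the path and then remove the damping:

$$B=\int_{C_-}dw\;F_-\,e^{-ik'w},\qquad B^*=\int_{C_+}dz\;F_+\,e^{ik'z}.\tag{12}$$

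The paths $C_\pm$ start at $a(t)$ and follow the real axis for any finite distance, possibly zero. Then $C_+$ goes vertically up and $C_-$ vertically down. In particular $|B|\le Ce^{\pi t|p|}$ for real $p$, and this bound holds uniformly in $\epsilon$ before the limit.

### B. A convergent expression

Put $k_1=k$ and $k_2=k+\Delta$. We insert (6) and (12) in (3) and use

$$\int_0^\infty dk'\,k'\,e^{-\epsilon k'}e^{ik'(z-w)}=-\frac1{(z-w+i\epsilon)^2}.$$

For $\Delta\neq0$ the two paths start at different points and can be kept a positive distance apart. Dominated convergence then gives

$$\rho_{\omega_1\omega_2}=\frac{R[f_\Delta](k)}{4\pi^2\sqrt{\omega_1\omega_2}},\tag{13}$$

$$R[f](k)=-\int dp\,f(p)\int_{C_+}\!dz\int_{C_-}\!dw\;\frac{F_+(z;k,p)\,F_-(w;k+\Delta,p+\Delta)}{(z-w)^2}.\tag{14}$$

The integral converges absolutely, and $\rho$ is continuous off the diagonal. Appendix 1 shows that, for fixed $\Delta>0$ and any $f$ obeying (9), $R[f]$ is real analytic on $k>0$.

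Only $f_\Delta$ enters (13). This selection rule is already visible in equation (9) of [4], and is an instance of a general consequence of time translation covariance [8]. Our task is to prove that the transform $f\mapsto R[f]$ loses nothing.

### C. Late times

Let the frequencies range over a compact subset of $(0,\infty)$. Use the vertical paths $z=a_1+iy_1$ and $w=a_2-iy_2$, with $a_j=a(\eta k_j)$. On them $|F_\pm|\le Ce^{C|p|}y_j^{-1/4}$. Therefore, uniformly in the damping parameter,

$$|\rho_{\omega_1\omega_2}|\le C\int_0^\infty\!\!\int_0^\infty\frac{(y_1y_2)^{-1/4}\,dy_1\,dy_2}{(a_1-a_2)^2+(y_1+y_2)^2}\le\frac{C}{|\omega_1-\omega_2|^{1/2}}.\tag{15}$$

The last step follows by scaling and (5).

Let $\chi$ be a normalized, bounded profile with compact support in $(0,\infty)$. The corresponding packet centered at retarded time $u$ has $\hat\beta_{\chi\omega'}=\int d\omega\,\chi(\omega)e^{i\omega u}\hat\beta_{\omega\omega'}$. Its mean particle number is

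$$\langle N_\chi\rangle(u)=\int_0^\infty d\omega'\,{\rm Tr}\big[\hat\sigma\hat\beta_{\chi\omega'}\hat\beta_{\chi\omega'}^\dagger\big]=\iint d\omega_1d\omega_2\;\chi(\omega_1)\chi^*(\omega_2)\,e^{i(\omega_1-\omega_2)u}\rho_{\omega_1\omega_2}.$$

The damping is removed by monotone convergence in the first integral and by (15) in the second. No term proportional to $\delta(\omega_1-\omega_2)$ survives. The Riemann–Lebesgue lemma now gives

$$\lim_{u\to+\infty}\langle N_\chi\rangle(u)=0\tag{16}$$

for every admissible state. For Gaussian states and smooth $\chi$, the decay is faster than any power of $u$ (Appendix 1).

The everlasting emission reported in [3] was computed after sending $\hbar\to0$ inside the $\omega'$ integral. Equation (16) shows that it does not occur at finite $\hbar$. This agrees with the cutoff of the thermal component found approximately in [4].

## IV. Low frequency expansion of the density matrix

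Fix $\Delta>0$ and a function $f$ obeying (9). We expand $R=R[f]$ as $t=\eta k\to0$, to an arbitrary order $K\geq1$. The low frequency limit is only a mathematical device. By analyticity, $R$ is fixed by its values on any interval, including one where geometric optics is accurate.

Let $b=a(\eta\Delta)/5$ and define

$$G(z,t,p)=-\int_{C_-}dw\;\frac{F_-(w;k+\Delta,p+\Delta)}{(z-w)^2}.$$

By Appendix 1 there is a $\delta>0$ such that $G$ is holomorphic for complex $|t|\le\delta$ and ${\rm Re}\,z\le3b$, with $C_-$ lying in ${\rm Re}\,w\ge4b$. The bound (A1), with $\delta\le c/2$, lets us integrate all the estimates below against $f(p)$.

For small real $t$ we let $C_+$ turn upward at $b$, and write $R=R_{\rm near}+R_{\rm far}$. The first term comes from $[a(t),b]$, that is, from rays that cross the shell near the horizon. The second comes from the vertical ray.

### A. Rays far from the horizon

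Set

$$B_0(p)=B(\Delta,0,p+\Delta),\qquad m_n=\int dp\;p^nB_0(p)f(p).\tag{17}$$

On the vertical ray we have $|z|\le C|z-w|$ for all $w\in C_-$. Expanding $(z-w)^{-2}$ in powers of $w/z$ gives, uniformly for $|t|\le\delta$,

$$G=\sum_{j=2}^{K+2}\frac{G_j(t,p)}{z^j}+O(|z|^{-K-3}),\qquad G_2(0,p)=-B_0(p).\tag{18}$$

We write

$$R_{\rm far}=\int_b^{b+i\infty}dz\;e^{ikz}H(z,t),\qquad H(z,t)=\int dp\,f(p)\,h_t(z)\,e^{ipD_t(z)}\,G(z,t,p).$$

Let $\ell=\ln(3+|z|)$. By (11) there is a $\delta_1>0$ such that $H$ is holomorphic, and bounded by $C|z|^{-2}$, on the disc $|t|\le\delta_1/\ell$. Its Taylor coefficients therefore satisfy $|H_n(z)|\le C\ell^n|z|^{-2}$. For small real $t>0$,

$$\Big|H-\sum_{n\le K}t^nH_n\Big|\le C\,(t\ell)^{K+1}|z|^{-2}.\tag{19}$$

If $t\ell\le\delta_1/2$, this is Cauchy's estimate. If $t\ell>\delta_1/2$, each term on the left obeys the bound separately, since (10) gives $|H|\le C|z|^{-2}$ for real $t$. The error in (19) contributes $O(t^{K+1})$ to $R_{\rm far}$.

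By (11), the coefficient of $t^n$ in $h_te^{ipD_t}$ is a polynomial in $p$, $1/z$ and $\log z$. Its degree in $\log z$ is at most $n$, and the part without powers of $1/z$ is $(ip\log z)^n/n!$. With (18) this gives

$$H_n(z)=\sum_{j=2}^{K+2}\frac{Q_{nj}(\log z)}{z^j}+O(\ell^n|z|^{-K-3}).\tag{20}$$

Each $Q_{nj}$ is a polynomial of degree at most $n$, and the coefficient of $\log^nz$ in $Q_{n2}$ is $-i^nm_n/n!$.

The integral of $e^{ikz}$ times the remainder in (20) has $K+1$ continuous derivatives on $k\ge0$. It is therefore a polynomial plus $O(k^{K+1})$. For the other terms we use

$$\int_b^{b+i\infty}dz\;e^{ikz}z^{s-j}=\Gamma(s-j+1)(-ik)^{j-1-s}-\sum_{r\ge0}\frac{(ik)^r\,b^{\,r+s-j+1}}{r!\,(r+s-j+1)}.$$

This holds for ${\rm Re}\,s>j-1$ and extends by analyticity. The poles at $s=0$ cancel. Differentiating $m$ times there gives

$$\int_b^{b+i\infty}dz\;e^{ikz}\frac{\log^mz}{z^j}=\frac{(ik)^{j-1}}{(j-1)!}\Big[\frac{\ln^{m+1}(1/k)}{m+1}+\text{lower powers of }\ln k\Big]+\text{an entire function}.$$

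The term $(n,j)$ of (20) thus produces at most $n+1$ logarithms, at order $t^{n+j-1}$. The number of logarithms can equal the power of $t$ only for $j=2$. We conclude that

$$R_{\rm far}=\sum_{n\le K}t^nA_n\big(\ln(1/t)\big)+O(t^{K+1/2}),\tag{21}$$

where $A_n$ is a polynomial of degree at most $n$ and, for $n\ge1$,

$$A_n(\xi)=-\frac{i^n\,m_{n-1}}{\eta\,n!}\,\xi^n+\text{lower powers of }\xi.\tag{22}$$

### B. Rays close to the horizon

The moments cannot yet be read off, because $R_{\rm near}$ contains terms as large as the leading ones in (22). To distinguish them we use the variable

$$L=-\ln a(t).$$

Substituting $x=ae^{-s}$ in the integral that defines ${\rm li}\,a$, we find

$$t=e^{-L}\tau(L),\qquad\tau(L)=\int_0^\infty\frac{e^{-s}\,ds}{L+s}.\tag{23}$$

Consider the sector

$$\Sigma=\{\,|L|>L_0,\ |\arg L|<3\pi/4\,\},$$

with $L_0$ as large as needed at the order considered. On it $|L+s|\ge|L|/\sqrt2$, so $\tau$ is holomorphic and $\tau=1/L+O(|L|^{-2})$.

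Let $\mathcal S$ be the algebra of holomorphic functions on $\Sigma$ that equal a constant plus $O(1/|L|)$. It contains $\tau$ and $L\tau$. It also contains every function of the pair $(L\tau,\tau)$ that is holomorphic near $(1,0)$.

Changing variable to $x=g_t(z)$, we have

$$R_{\rm near}=\int_0^{g_t(b)}dx\,\sqrt{\phi_t'(x)}\;\Phi(x,\phi_t(x),t),\qquad\Phi(x,z,t)=\int dp\,f(p)\,e^{ikz+ip(x-z)}G(z,t,p).\tag{24}$$

The function $\Phi$ is holomorphic for $|x|,|z|<3b$ and $|t|<\delta$. Using only this property, we prove in Appendix 2 that

$$R_{\rm near}=\sum_{n\le K}e^{-nL}c_n(L)+O\big(e^{-(K+1/2)L}\big),\qquad c_n\in\mathcal S.\tag{25}$$

In particular, no $c_n$ contains a term of size $(\ln L)/L$.

### C. Separating the two contributions

The far rays do produce such terms. By (23),

$$t\ln(1/t)=e^{-L}\kappa(L),\qquad\kappa=\tau\,(L-\log\tau)=1+\frac{\log L}{L}+O(1/|L|),$$

with $\kappa$ holomorphic on $\Sigma$. Hence $t^n\ln^m(1/t)=e^{-nL}\tau^{n-m}\kappa^m$. The factor multiplying $e^{-nL}$ is $O(1/|L|)$ for $m<n$. For $m=n$ it is $1+n(\log L)/L+O(1/|L|)$.

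Adding (21) and (25), we obtain for real $L\to+\infty$

$$R=\sum_{n\le K}e^{-nL}r_n(L)+O\big(e^{-(K+1/2)L}\big).\tag{26}$$

The $r_n$ are bounded and holomorphic on $\Sigma$, and for $n\geq1$

$$r_n(L)=r_n(\infty)-\frac{i^n\,m_{n-1}}{\eta\,(n-1)!}\,\frac{\log L}{L}+O(1/|L|).\tag{27}$$

We must exclude the possibility that an exponentially small part of one coefficient imitates the next. This is where we use that the opening of $\Sigma$ exceeds $\pi$. Appendix 3 shows that a bounded holomorphic function on $\Sigma$ which is $O(e^{-L/2})$ on the positive axis vanishes identically.

Subtract two expansions of the form (26) of the same function. The difference of their zeroth coefficients is $O(e^{-L/2})$, so it vanishes. Multiplying by $e^L$ and repeating shows that all their coefficients agree. Thus $R$ determines every $r_n$, and (27) gives every moment:

$$m_{n-1}=-\frac{\eta\,(n-1)!}{i^n}\,\lim_{L\to+\infty}\frac{L}{\ln L}\,\big[r_n(L)-r_n(\infty)\big],\qquad n\geq1.\tag{28}$$

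## V. Retrieval of the state of the shell

### A. General states

By (9) and the bound $|B_0(p)|\le Ce^{C|p|}$, the Fourier transform of $B_0f$ is entire:

$$\int dp\;e^{i\xi p}B_0(p)f(p)=\sum_{n\ge0}\frac{(i\xi)^n}{n!}\,m_n.\tag{29}$$

The moments therefore determine $B_0f$. It remains to show that we can divide by $B_0$.

On $C_-$ we have $|D_t(w)|\le C\ln(3+|w|)$, so (12) shows that $B_0$ is entire in $p$. To see that it is not identically zero, set $t=\eta\Delta$ and integrate (7) against a Gaussian:

$$\int dp\;e^{-s^2p^2/2}B(\Delta,0,p)=\frac{\sqrt{2\pi}}{s}\int_{a(t)}^\infty dw\;h_t(w)\,e^{-i\Delta w}\,e^{-D_t(w)^2/2s^2}.$$

The damping has been removed by dominated convergence. On the left we used the bound below (12). On the right we used $D_t(w)\ge t\ln w$ for $w\ge1$.

On the real axis $D_t'=h_t^2-1>0$. The only zero of $D_t$ is the fixed point $w=1$, where $h_t=e^{t/2}$. As $s\to0$ the Gaussian concentrates there, and the right-hand side tends to

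$$\frac{\pi\,e^{-i\Delta}}{\sinh(\eta\Delta/2)}\neq0.$$

Hence $B_0$ has only isolated zeros, and $B_0f$ determines $f$ almost everywhere. We can now state the main result.

> *Let $I=(\omega_0,\omega_0+W)$, with $\omega_0\ge0$ and $0<W\le\infty$. Two admissible states $\hat\sigma$ and $\hat\sigma'$ give the same $\rho_{\omega_1\omega_2}$ for all $\omega_1\neq\omega_2$ in $I$ if and only if*
>
> $$\langle M|\hat\sigma|M'\rangle=\langle M|\hat\sigma'|M'\rangle\quad\text{for almost all }M,M'\text{ with }|M-M'|<\hbar W.\tag{30}$$
>
> *In particular, the radiation above any frequency threshold determines the state of the shell.*

To prove it, fix $0<\Delta<4M_0W$. The data on $I$ give $R[f_\Delta]$ on an interval of $k$, and hence for all $k>0$ by analyticity. Equations (28) and (29), followed by division by $B_0$, give $f_\Delta$. The mass difference corresponding to $\Delta$ is $\hbar\Delta/4M_0$, and negative differences follow from hermiticity. This proves (30).

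Conversely, (30) implies that the two states have the same $f_\Delta$ for almost all $|\Delta|<4M_0W$, and by continuity for all of them. Equation (13) then gives the same radiation on $I$. This completes the proof.

If the mass is known to lie in an interval of length $\delta M$, any band with $\hbar W\geq\delta M$ determines the state. No narrower band works for all such states. It misses the relative phase of two packets placed near opposite ends of the interval.

### B. States determined by a narrow band

**Pure states.** *A band of width $W$ distinguishes an admissible pure state $\psi$ from every other admissible state, pure or mixed, if and only if the support of its mass distribution has no gap of length at least $\hbar W$.*

If there is such a gap, multiplying $\psi$ by a phase on one side of it leaves the matrix elements in (30) unchanged.

Suppose there is none, and let $\hat\sigma$ give the same radiation as $\psi$. By (30), the two states have the same compression to every open mass interval of length $\hbar W$. That compression has rank at most one. By positivity, each eigenfunction $\psi_j$ of $\hat\sigma$ is a constant multiple of $\psi$ on the interval. Two intervals that share a point of the support carry the same constant. Any two points of the support are joined by a finite chain of points of the support, with steps shorter than $\hbar W$. Hence each $\psi_j$ is a multiple of $\psi$ everywhere, and $\hat\sigma=|\psi\rangle\langle\psi|$.

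This covers all finite superpositions of Gaussians, however narrow the band.

**States localized in time.** *Any band distinguishes any two admissible states for which ${\rm Tr}\,[\hat\sigma e^{\gamma|\hat q|}]<\infty$ for some $\gamma>0$.*

Indeed,

$$\int dp\;e^{i\xi p}f_\Delta(p)={\rm Tr}\big[\hat\sigma^{1/2}e^{i\xi\hat p}e^{i\Delta\hat q}\hat\sigma^{1/2}\big]$$

is then holomorphic for $|{\rm Im}\,\Delta|<\gamma/2$. Its values for small $\Delta$ fix it for all real $\Delta$.

**Finitely many unknowns.** *If the state lies in a given $d$-dimensional space spanned by Gaussians, the mean particle numbers of $d^2-1$ suitable packets in any band determine it.*

By polarization, the numbers $\langle N_\chi\rangle$ with $\chi$ supported in $I$ determine $\rho$ on $I\times I$. By the previous statement, these linear functionals separate the traceless hermitian operators on the given space. Some $d^2-1$ of them therefore form a basis of the dual space.

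## VI. Summary and outlook

We have analyzed the quantum shell model of [3] at finite $\hbar$, for all states satisfying the decay condition (8). The conclusions are as follows.

1) The one-particle density matrix of the radiation determines the whole initial state of the shell. Higher correlation functions are not needed.

2) A band of width $W$ records exactly the coherences between masses that differ by less than $\hbar W$, wherever the band lies. Any band determines a pure state without gaps in its mass distribution.

3) The mean particle number of every packet of the type used in section III tends to zero at late times. For Gaussian states and smooth packets it does so faster than any power.

Retrieval here means determining a state from expectation values, which requires many identically prepared shells. It does not mean that one copy of the state is transferred to the radiation, and it does not establish unitarity.

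The reconstruction is also not uniformly stable. Consider the states proportional to $\psi(p)\cos q_0p$ and $\psi(p)\sin q_0p$. They become orthogonal as $q_0\to\infty$, while by (14) and the Riemann–Lebesgue lemma the difference of their density matrices tends to zero pointwise. On the finite-dimensional spaces of section V the inversion is a finite linear problem, and hence continuous.

The results inherit the assumptions of the model: geometric optics, the ordering in (2), a mass operator with spectrum on the whole real line, and no dynamical back reaction. The late time decay in particular may change once these are improved.

The terms from which we extracted the moments come from rays far from the horizon. Complete retrieval in this model is therefore not, by itself, evidence for unusual physics at the horizon. It remains to be seen how much can be recovered when the collapsing body has more than one degree of freedom.

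## Appendix 1: Dependence on the frequency

**Analyticity.** Fix $t_0=\eta k_0>0$ and $b_0\in(a(t_0),1)$, and let $x_0=g_{t_0}(b_0)$. For complex $t$ with $|t-t_0|\le\delta$, build the path from three pieces:

1. the curve $z=\phi_t(x)$ with $0<x\le x_0$;
2. the segment from $\phi_t(x_0)$ to $b_0$;
3. the vertical ray $z=b_0\pm iy$.

For real $t$ this gives the same integral as a path $C_\pm$ turning at $b_0$.

On the first piece $\phi_t(x)=a(t-{\rm li}\,x)$. The function $a$ is real analytic on $(0,\infty)$, and $t_0-{\rm li}\,x$ stays in a compact subset of that interval. For small $\delta$, therefore, $\phi_t(x)$ is holomorphic in $t$ and uniformly close to $\phi_{t_0}(x)$. The expressions $D_t=x-\phi_t(x)$ and $h_t\,dz/dx=\sqrt{\log\phi_t(x)/\ln x}$ are then holomorphic and uniformly bounded.

On bounded portions of the other two pieces, $g_t$ and $h_t$ are holomorphic in $t$ by analytic dependence for differential equations. For large $y$, (11) gives $D_t=t\log z+O(1)$ and $h_t=O(1)$. Hence $|{\rm Im}\,D_t|\le C+\delta\ln(1+y)$. For real $p$ and each $n\ge0$,

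$$\int|dz|\,|z|^n|F_\pm|\le C_ne^{C|p|}\int_0^\infty dy\,(1+y)^{n+\delta|p|}e^{-k_0y/2}\le C_n\,e^{C_n|p|+\delta|p|\ln(2+|p|)}.\tag{A1}$$

Apply this construction to both paths in (14). Choose turning points $b_1,b_2$ with

$$a(\eta k_0)<b_1<a(\eta k_0+\eta\Delta)<b_2<1.$$

For small $\delta$ the paths stay a positive distance apart. If also $2\delta<c$, then (9) and (A1) show that (14) converges uniformly in $k$. Thus $R[f]$ is holomorphic near $k_0$.

Applying the construction to $C_-$ alone, with $t_0=\eta\Delta$, gives the properties of $G$ used in section IV.

**Decay for Gaussian states.** Let $\psi$ be Gaussian, $\chi$ smooth and $U=u/4M_0\geq1$. By (6), the value of $\hat\beta^\dagger_{\chi\omega'}\psi$ at $p-k'$ is a constant times

$$\sqrt{k'}\int\frac{dk}{\sqrt k}\;\chi^*(k/4M_0)\,e^{-ikU}\,B(k,k',p+k)\,\psi(p+k).$$

In (12) use the path $w=\phi_{\eta k}(x)-iy$. First $x$ runs over $(0,1/2]$ with $y=0$, and then $y$ runs over $(0,\infty)$ with $x=1/2$. At fixed $x$ and $y$, the parameters $U$ and $k'$ enter the integrand only through $e^{-k'y}e^{-i\Theta(k)}$, where

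$$\Theta=kU+k'\phi_{\eta k}(x).$$

On the support of $\chi$, $\phi_{\eta k}(x)$ stays in a compact subset of $(0,1)$. Hence $\Theta'=U+\eta k'|\ln\phi_{\eta k}|\ge(U+k')/C$, and the higher derivatives of $\Theta$ are $O(k')$. By (10) and (11), the first $n$ derivatives in $k$ of the remaining factors are bounded by

$$C_n\,e^{C|p|-y/C}\sum_{j\le n}|\psi^{(j)}(p+k)|.$$

Integrating by parts $n$ times in $k$ and taking the $L^2$ norm in $p$, we get

$$\|\hat\beta_{\chi\omega'}^\dagger\psi\|\le C_n\sqrt{k'}\,(U+k')^{-n}.$$

Therefore $\langle N_\chi\rangle(u)=O(u^{2-2n})$ for every $n\ge2$.

## Appendix 2: The integral near the horizon

We prove (25), writing $a=e^{-L}$. Call a function of $t$ *regular* if it is holomorphic at $t=0$. Regular functions have expansions of the form (25), because $t=a\tau$.

Replacing the upper limit in (24) by $b'=\min(b,\delta)$ changes the integral by a regular function. Decompose

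$$\Phi=\sum_{d<K}\Phi_d+\Phi_{\rm rem},\qquad|\Phi_{\rm rem}|\le C(|x|+|z|+|t|)^K,$$

where $\Phi_d$ is a homogeneous polynomial of degree $d$.

We split the integral at $x=8a$. For real $L$, (23) gives $tL<a$, so $t|\ln x|/x\le1/8$ on $[8a,b']$. Also $|\ln x|>1$ there. Since $\phi_t=g_{-t}$, equation (11) applies with

$$\lambda=-\frac{t\ln x}{x},\qquad\mu=-\frac tx.$$

**1. The remainder.** Let $J(x,t)=\sqrt{\phi_t'}\,\Phi_{\rm rem}(x,\phi_t,t)$. For $x<8a$ we have $0<\phi_t'\le1$, $\phi_t\le9a$ and $t\le a$. This region contributes $O(a^{K+1})$.

For every $0<x\le b'$, $J$ is holomorphic and bounded by $Cx^K$ on the disc $|t|\le x/(4|\ln x|)$. Its Taylor coefficients thus obey $|J_n(x)|\le Cx^{K-n}|\ln x|^n$. For $x\ge8a$, Cauchy's estimate gives

$$J=\sum_{n\le K}t^nJ_n(x)+O\Big(\frac{(t|\ln x|)^{K+1}}{x}\Big).$$

The error integrates to $O(a^{K+1}L)$. Extending the integrals of $t^nJ_n$ down to $x=0$ changes them by $O(a^{K+1})$. So $\Phi_{\rm rem}$ contributes a polynomial in $t$ plus $O(a^{K+1/2})$.

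**2. The term $\Phi_d$ for $x<8a$.** Put $x=a\gamma$ and $\phi_t(x)=a\zeta(\gamma)$. The contribution is

$$a^{d+1}\int_0^8d\gamma\,\sqrt{\zeta'}\;\Phi_d(\gamma,\zeta,\tau),\qquad\zeta'=\frac{1-L^{-1}\log\zeta}{1-L^{-1}\ln\gamma},\quad\zeta(0)=1.\tag{A2}$$

Now let $L$ range over $\Sigma$. The denominator has modulus at least $1/2$. For $\gamma<1$ this holds because $|\arg(-L^{-1}\ln\gamma)|<3\pi/4$. For $1\le\gamma\le8$ it holds because $L_0$ is large.

On the set $|\zeta-1-\gamma|\le1/2$, the right-hand side of the differential equation differs from $1$ by at most $C(1+|\ln\gamma|)/|L|$. Its Lipschitz constant in $\zeta$ is $O(1/|L|)$. Picard iteration therefore converges uniformly, and the solution is holomorphic in $L$. It satisfies

$$\zeta=1+\gamma+O(1/|L|),\qquad|\sqrt{\zeta'}-1|\le|\zeta'-1|\le C\,\frac{1+|\ln\gamma|}{|L|}.$$

The principal square root is well defined, since $|\arg\zeta'|<\pi$ for large $L_0$. As $\ln\gamma$ is integrable, the integral in (A2) belongs to $\mathcal S$.

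**3. The term $\Phi_d$ for $8a<x<b'$.** By homogeneity, the integrand is $x^d\,T(\lambda,\mu)$ with $T=Z\,\Phi_d(1,Y,-\mu)$. Expand

$$T=\sum_{m+n\le d+1}T_{mn}\lambda^m\mu^n+T_{\rm rem},\qquad|T_{\rm rem}|\le C(|\lambda|+|\mu|)^{d+2}.$$

Since $T(\lambda,0)=\Phi_d(1,1+\lambda,0)$ has degree at most $d$, we have $T_{d+1,0}=0$.

A monomial contributes a multiple of

$$t^{m+n}\int_{8a}^{b'}dx\;x^{d-m-n}\ln^mx.$$

The upper limit gives a regular term. The lower limit gives $a^{d+1}\tau^{m+n}$ times a polynomial in $L$. This polynomial has degree $m$ if $m+n\le d$. It has degree $m+1$ if $m+n=d+1$, and in that case $n\ge1$. The degree thus never exceeds $m+n$, so the coefficient of $a^{d+1}$ is in $\mathcal S$.

Finally, $x^dT_{\rm rem}$ is integrable at infinity, so we write $\int_{8a}^{b'}=\int_{8a}^\infty-\int_{b'}^\infty$. The second integral is regular. The first equals

$$a^{d+1}\int_8^\infty d\gamma\;\gamma^d\;T_{\rm rem}\Big(\frac{L\tau-\tau\ln\gamma}{\gamma},\,-\frac\tau\gamma\Big).$$

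For $(L\tau,\tau)$ near $(1,0)$ the arguments lie in the bidisc, and the integrand is uniformly $O(\gamma^{-2}\ln^{d+2}\gamma)$. The integral is holomorphic in this pair, and hence belongs to $\mathcal S$.

Adding the three contributions proves (25).

## Appendix 3: Uniqueness of the expansion

The following is a form of Watson's classical uniqueness argument. Similar reasoning separates exponential scales in Ilyashenko's work on limit cycles [9]. We use two standard facts [10].

1. A function holomorphic on a closed sector of opening less than $\pi$, of at most exponential growth and bounded on the sides, is bounded (Phragmén–Lindelöf).
2. If $F\not\equiv0$ is bounded and holomorphic on ${\rm Re}\,w\ge0$, then $\int dy\,\ln|F(iy)|/(1+y^2)>-\infty$.

Let $r$ be bounded and holomorphic on $\Sigma$, with $r=O(e^{-L/2})$ on the positive axis. For large $L_1$, the function $F(w)=r(L_1+w)$ is bounded and holomorphic on $|\arg w|\le2\pi/3$. The product

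$$F(w)\exp\big(e^{-i\pi/6}w/\sqrt3\big)$$

is bounded on the rays $\arg w=0$ and $\arg w=2\pi/3$. By the first fact it is bounded between them. On the imaginary axis this gives $|F(iy)|\le Ce^{-y/(2\sqrt3)}$ for $y>0$. The integral in the second fact is then $-\infty$, so $r\equiv0$.

## References

[1] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[2] J. Louko, B. F. Whiting and J. L. Friedman, "Hamiltonian spacetime dynamics with a spherical null-dust shell," arXiv:gr-qc/9708012.

[3] R. Eyheralde, M. Campiglia, R. Gambini and J. Pullin, "Quantum fluctuating geometries and the information paradox," arXiv:1705.05722.

[4] R. Eyheralde, R. Gambini and J. Pullin, "Quantum fluctuating geometries and the information paradox II," arXiv:1908.04270.

[5] R. Eyheralde, R. Gambini and A. Skirzewski, "Quantum fluctuating CGHS geometries and the information paradox," arXiv:1806.07796.

[6] R. Brustein and A. J. M. Medved, "Restoring predictability in semiclassical gravitational collapse," arXiv:1305.3139.

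[7] K. Lochan and T. Padmanabhan, "Extracting information about the initial state from the black hole radiation," arXiv:1507.06402; K. Lochan, S. Chakraborty and T. Padmanabhan, "Information retrieval from black holes," arXiv:1604.04987.

[8] I. Marvian and R. W. Spekkens, Phys. Rev. A **90**, 062110 (2014).

[9] Yu. S. Ilyashenko, *Finiteness Theorems for Limit Cycles* (American Mathematical Society, 1991).

[10] P. Koosis, *The Logarithmic Integral I* (Cambridge University Press, 1988), chapter III.
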